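% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads
\topmatter
\title A short proof of weak mixing for nonsingular\\ Bernoulli actions of amenable groups
\endtitle

\abstract
By a theorem of Danilenko, a conservative nonsingular Bernoulli action of a
countable amenable group is weakly mixing if the alphabet is finite and the
marginals are bounded away from $0$. We give a short elementary proof. An
invariant function is approximated by a single finite weighted average that
ignores a prescribed finite set of coordinates. This average is found by the
pigeonhole principle among the translates of one F{\o}lner set, and
Kolmogorov's zero-one law completes the argument. The method also yields
Danilenko's general criterion for weak mixing, under fewer hypotheses, and his
ratio ergodic theorem.
\endabstract
\endtopmatter

\document

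\head 0. Introduction
\endhead

Throughout, $G$ is a countably infinite amenable group. For a nonsingular
action $Q=(Q_g)_{g\in G}$ on a standard probability space $(Z,m)$, we write
$w_g:=\frac{dm\circ Q_g}{dm}$. The action is {\it conservative} if
$$
\sum_{g\in G}w_g=\infty\quad\text{almost everywhere}\tag0-1
$$
(see Remark~1.2 for the definition via wandering sets). It is {\it weakly
mixing} if its diagonal product with every ergodic probability preserving
$G$-action is ergodic.

Fix a finite set $A$ and probability measures $\mu_g$, $g\in G$, on it. The
group acts on $(X,\mu):=\bigotimes_{g\in G}(A,\mu_g)$ by the shifts
$(T_gx)_h:=x_{g^{-1}h}$. When these preserve the class of $\mu$, one speaks of
a {\it nonsingular Bernoulli action}. For $G=\Bbb Z^d$ and marginals bounded
away from $0$, Kosloff \cite{Ko} showed that conservativeness implies
ergodicity. He relied on the pointwise ratio ergodic theorem, which fails for
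some amenable groups \cite{Ho}. The general case was settled by Danilenko
\cite{Da, Theorem~0.2}, and our purpose is to give a simpler proof of his
result.

\proclaim{Theorem 0.1 \rom{(see \S2 below)}}
Let $(X,\mu,T)$ be a nonsingular Bernoulli $G$-action with
$\delta:=\inf_{g\in G}\min_{a\in A}\mu_g(a)>0$.
\roster
\item"$(i)$" If $T$ is conservative then it is weakly mixing.
\item"$(ii)$" For each $p>1$, the same implication holds for the diagonal
action of $G$ on $(X^p,\mu^{\otimes p})$.
\endroster
\endproclaim

The original proof obtains a ratio ergodic theorem from the hyperfiniteness of
amenable orbit equivalence relations and martingale convergence. It then runs a
Hopf argument along the tail equivalence relation, as in \cite{Ko}.

The simplest earlier proof that we know, and the closest to ours, is due to
Bj\"orklund, Kosloff and Vaes \cite{BjKoVa, \S4 and Corollary~5.2}. It is
written for $\#A=2$ and was extended to other alphabets in \cite{BeVa}. Those
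authors need no ergodic theorem. They introduce strong conservativeness, which
also serves for nonamenable groups, and verify it for conservative actions of
amenable groups. From it they build a sequence of positive integral preserving
operators whose kernels escape to infinity. Finally, they compare these kernels
at points that differ in finitely many coordinates.

We keep one computation from their work: the mass transport identity
\thetag{1-2} is, up to notation, the reason why their operators preserve the
integral. The rest is replaced by two observations.
\roster
\item"---" The averaging set may be chosen {\it after} the function to be
averaged. One finite set then suffices. The pigeonhole principle provides it,
and it can be made disjoint from any given finite set (Lemma~1.1). Thus strong
conservativeness, the sequence of operators and the asymptotics of their
kernels are not needed.
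\item"---" There is no need to compare two points. We delete from the weights
the factors that involve a given finite set of coordinates. This costs a
constant in the error and makes the average exactly independent of those
coordinates (Theorem~2.1).
\endroster
Apart from basic measure theory, the proof uses only F{\o}lner's condition and
Kolmogorov's zero-one law.

In \cite{Da}, Theorem~0.1 is derived from an abstract criterion
\cite{Da, Theorem~0.3}. Our lemma gives that criterion too. We do not assume, as
is done there, that the metric is an ultrametric, that the action normalizes the
equivalence relation, or that it is outer.

\proclaim{Theorem 0.2 \rom{(see \S3 below)}}
Let $\mu$ be a Borel probability on a Polish metric space $(X,d)$, let $Q$ be a
conservative nonsingular $G$-action on $(X,\mu)$, and let $\Cal R$ be a
countable Borel equivalence relation on $X$. Suppose that there is a conull
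Borel set $X_0$ such that all $\Cal R$-equivalent points $x,x'\in X_0$ satisfy
$$
\lim_{g\to\infty}d(Q_gx,Q_gx')=0\quad\text{and}\quad
\sup_{g\in G}\bigg|\log\frac{w_g(x)}{w_g(x')}\bigg|<\infty.\tag0-2
$$
\roster
\item"$(i)$" If every $\Cal R$-saturated Borel set that is $Q$-invariant
\rom{(mod 0)} is null or conull, then $Q$ is ergodic.
\item"$(ii)$" If every $\Cal R$-saturated Borel set is null or conull, then $Q$
is weakly mixing.
\endroster
\endproclaim

The lemma on averages is proved in \S1 and Theorem~0.1 in \S2. The remaining
material is not needed for Theorem~0.1. In \S3 we prove Theorem~0.2, and in the
Appendix we deduce the ratio ergodic theorem of \cite{Da} from \thetag{1-2},
without orbit theory.

\head 1. Weighted averages on measure spaces
\endhead

Let $Q$ be a nonsingular $G$-action on $(Z,m)$. For $g,h\in G$ and
$\varphi\in L^1(m)$, the chain rule and the change of variables formula read
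$$
w_{gh}=(w_g\circ Q_h)\,w_h,\qquad
\int w_g\cdot\varphi\circ Q_g\,dm=\int\varphi\,dm.\tag1-1
$$
For a finite set $F\subset G$ we put
$$
S_F:=\sum_{g\in F}w_g\quad\text{and, if $F\ne\emptyset$,}\quad
M_F\varphi:=\frac1{S_F}\sum_{g\in F}w_g\cdot\varphi\circ Q_g.
$$
Let $\Phi\subset G$ be finite and nonempty. The chain rule gives
$w_{gh^{-1}}\circ Q_h=w_g/w_h$, whence
$(M_{\Phi h^{-1}}\varphi)\circ Q_h=M_\Phi\varphi$. Changing variables, we get
$\|M_{\Phi h^{-1}}\varphi\|_1=\|w_hM_\Phi\varphi\|_1$. Summation over $h\in\Phi$
cancels the denominator $S_\Phi$:
$$
\sum_{h\in\Phi}\|M_{\Phi h^{-1}}\varphi\|_1
=\bigg\|\sum_{g\in\Phi}w_g\cdot\varphi\circ Q_g\bigg\|_1
\le\#\Phi\cdot\|\varphi\|_1.\tag1-2
$$

\proclaim{Lemma 1.1}
Let $Q$ be conservative, let $0\le\varphi\le1$ and $\|\varphi\|_1<\epsilon$, and
let $L\subset G$ be finite. Then $\|M_F\varphi\|_1<3\epsilon$ for some nonempty
finite set $F\subset G\setminus L$.
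\endproclaim

\demo{Proof}
By \thetag{0-1} and dominated convergence, there is a finite set
$K\supsetneq L$ with $\|S_L/S_K\|_1<\epsilon$. By F{\o}lner's condition, there
is a finite set $\Phi$ such that $Kh\subset\Phi$ for more than half of the
elements $h\in\Phi$. In view of \thetag{1-2}, for one of these $h$ the set
$H:=\Phi h^{-1}\supset K$ satisfies $\|M_H\varphi\|_1<2\epsilon$.

Put $F:=H\setminus L$. Since $(S_H-S_L)M_F\varphi\le S_HM_H\varphi$ and
$0\le M_F\varphi\le1$, we have $M_F\varphi\le M_H\varphi+S_L/S_K$. It remains to
integrate.
\qed
\enddemo

\remark{Remark \rom{1.2}}
We recall why a free action without wandering sets of positive measure satisfies
\thetag{0-1}. If $\sum_gw_g$ is bounded on a set $W$ with $m(W)>0$, then
$\sum_gm(Q_gW)<\infty$, so almost every orbit meets $W$ in a finite set. The
least points of these finite sets, in a Borel linear order of $Z$, form a
wandering set of positive measure.

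The actions in \cite{Da, Theorem~0.3} are free by hypothesis. Those in
Theorem~0.1 are free (mod 0) except in the trivial case $\#A=1$. Indeed, for
$g\ne1$ the equation $T_gx=x$ imposes infinitely many independent conditions,
each of probability at most $1-\delta$.
\endremark

\head 2. Proof of Theorem 0.1
\endhead

Let $T$ be as in Theorem~0.1$(i)$, and let $R$ be a probability preserving
$G$-action on $(Y,\nu)$. Consider $Q_g:=T_g\times R_g$ on
$(X\times Y,\mu\otimes\nu)$. Its Radon-Nikodym derivatives $w_g$ are those of
$T$, so $Q$ is conservative.

\proclaim{Theorem 2.1}
Let $f$ be the indicator of a $Q$-invariant set, and let $J\subset G$ be finite.
Then $f$ agrees almost everywhere with a function that does not depend on the
coordinates $x_J:=(x_j)_{j\in J}$.
\endproclaim

\demo{Proof}
The measures $\mu\circ T_g=\bigotimes_{h\in G}\mu_{gh}$ and $\mu$ are
equivalent, hence so are their marginals on $A^{G\setminus J}$. Let $v_g$ be the
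density of the first marginal with respect to the second. Then $v_g$ does not
depend on $x_J$, and $w_g=v_g\prod_{j\in J}\mu_{gj}(x_j)/\mu_j(x_j)$. Therefore
$$
C^{-1}w_g\le v_g\le Cw_g\quad\text{for all $g\in G$, where }C:=\delta^{-\#J}.
\tag2-1
$$

Given $\epsilon>0$, choose a finite set $I\subset G$ and a $\{0,1\}$-valued
function $u$ of $(x_I,y)$ such that $\varphi:=|f-u|$ satisfies
$\|\varphi\|_1<\epsilon$. Lemma~1.1 gives a finite set $F$, disjoint from
$IJ^{-1}$, with $\|M_F\varphi\|_1<3\epsilon$. For $g\in F$, the function
$u\circ Q_g$ depends only on $(x_{g^{-1}I},y)$, and $g^{-1}I\cap J=\emptyset$.
Hence
$$
\widetilde u:=\frac{\sum_{g\in F}v_g\cdot u\circ Q_g}{\sum_{g\in F}v_g}
$$
does not depend on $x_J$. Since $f=f\circ Q_g$ for all $g$, we obtain from
\thetag{2-1} that
$$
|f-\widetilde u|\le
\frac{\sum_{g\in F}v_g\cdot\varphi\circ Q_g}{\sum_{g\in F}v_g}
\le C^2M_F\varphi.
$$
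Thus $\|f-\widetilde u\|_1<3C^2\epsilon$. Here $\epsilon$ is arbitrary, and the
functions that do not depend on $x_J$ form a closed subspace of $L^1$.
\qed
\enddemo

\demo{Proof of Theorem 0.1}
$(i)$ Let $R$ be ergodic, and let $f$ be the indicator of a $Q$-invariant set.
We apply Theorem~2.1 to each of the countably many finite sets $J$. By Fubini's
theorem and Kolmogorov's zero-one law, $f(\cdot,y)$ is almost everywhere constant
for a.e\. $y$. So $f$ is a function of $y$ alone. This function is
$R$-invariant, hence constant.

$(ii)$ The diagonal action on $X^p$ is the Bernoulli action with alphabet $A^p$
and marginals $\mu_g^{\otimes p}$. These are bounded below by $\delta^p$, so
$(i)$ applies.
\qed
\enddemo

\remark{Remark \rom{2.2}}
The finiteness of $A$ was used only to get \thetag{2-1}. The proof therefore
works for any standard Borel alphabet, provided that the densities
$d\mu_g/d\mu_h$, $g,h\in G$, are uniformly bounded. This is the setting of
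\cite{BeVa, Theorem~B}.
\endremark

\head 3. On the general criterion for weak mixing
\endhead

In the abstract setting there are no coordinates to delete, so we combine
Lemma~1.1 with Hopf's comparison of two asymptotic orbits, following \cite{Ko}
and \cite{Da}. We use the theorem of Feldman and Moore \cite{FeMo} that a
countable Borel equivalence relation $\Cal R$ on a standard Borel space is the
orbit relation of a countable group $\Gamma$ of Borel bijections. In particular,
the $\Cal R$-saturation of a Borel set is Borel.

\proclaim{Theorem 3.1}
Let $Q$ and $\Cal R$ be as in Theorem~0.2, and let $R$ be a probability
preserving $G$-action on $(Y,\nu)$. If a Borel set $B\subset X\times Y$ is
invariant under the maps $P_g:=Q_g\times R_g$, then for a.e\. $y$ the section
$\{x\mid(x,y)\in B\}$ coincides \rom{(mod 0)} with an $\Cal R$-saturated Borel
set.
\endproclaim

\demo{Proof}
The action $P$ has the same derivatives $w_g$ as $Q$, so it is conservative. The
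averages below refer to $P$. Put $f:=1_B$. Finite sums of products of a bounded
Lipschitz function of $x$ and a bounded Borel function of $y$ are dense in
$L^1$. Truncating such sums, we find Borel functions $u_n:X\times Y\to[0,1]$ and
constants $c_n$ such that every $u_n(\cdot,y)$ is $c_n$-Lipschitz and
$\varphi_n:=|f-u_n|$ satisfies $\|\varphi_n\|_1<2^{-n}$.

Fix $\gamma\in\Gamma$. By the first condition in \thetag{0-2}, there are finite
sets $L_n\subset G$ such that
$$
D_n:=\{x\in X_0\cap\gamma^{-1}X_0\mid
c_n\,d(Q_gx,Q_g\gamma x)>2^{-n}\text{ for some }g\notin L_n\}
$$
has measure less than $2^{-n}$. Lemma~1.1 gives finite sets
$F_n\subset G\setminus L_n$ with $\|M_{F_n}\varphi_n\|_1<3\cdot2^{-n}$. Both
bounds are summable. Hence there is a conull Borel set
$Z_\gamma\subset X_0\times Y$ such that for each $z=(x,y)\in Z_\gamma$,
\roster
\item"---" $M_{F_n}\varphi_n(z)\to0$,
\item"---" $x\notin D_n$ for all large $n$, and
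\item"---" $f(P_gz)=f(z)$ for all $g\in G$.
\endroster

Suppose that $z=(x,y)$ and $z'=(\gamma x,y)$ both lie in $Z_\gamma$. For large
$n$ and all $g\in F_n$,
$$
|f(z)-f(z')|\le\varphi_n(P_gz)+2^{-n}+\varphi_n(P_gz').
$$
We average this inequality with the weights $w_g(x)/S_{F_n}(x)$. By the second
condition in \thetag{0-2}, they are at most
$\alpha\,w_g(\gamma x)/S_{F_n}(\gamma x)$, where $\alpha<\infty$ depends on
neither $g$ nor $n$. Therefore
$$
|f(z)-f(z')|\le M_{F_n}\varphi_n(z)+2^{-n}+\alpha M_{F_n}\varphi_n(z')\to0,
$$
that is, $f(z)=f(z')$.

For a.e\. $y$, the set
$X_y:=\{x\mid(x,y)\in\bigcap_{\gamma\in\Gamma}Z_\gamma\}$ is conull. We have
shown that $f(\cdot,y)$ takes equal values at $\Cal R$-equivalent points of
$X_y$. Hence the $\Cal R$-saturation of $\{x\in X_y\mid f(x,y)=1\}$ agrees on
$X_y$ with the section of $B$.
\qed
\enddemo

\demo{Proof of Theorem 0.2}
For $(i)$, apply Theorem~3.1 with $Y$ a single point. For $(ii)$, let $R$ be
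ergodic. By Theorem~3.1, almost every section of a $P$-invariant set is null or
conull. The indicator of this set is thus an $R$-invariant function of $y$
alone, and so it is constant.
\qed
\enddemo

\head Appendix. The ratio ergodic theorem without orbit theory
\endhead

The following is \cite{Da, Theorem~0.4}. It is not used above.

\proclaim{Theorem A.1}
Let $Q$ be a nonsingular $G$-action on $(Z,m)$, let $\goth I$ be its
$\sigma$-algebra of invariant sets, and let $f_1,f_2,\ldots\in L^1(m)$. There is
an increasing F{\o}lner sequence $(F_n)_{n=1}^\infty$ with union $G$ such that
$M_{F_n}f_i\to E(f_i\mid\goth I)$ almost everywhere for each $i$.
\endproclaim

\demo{Proof}
Each $M_F$ fixes invariant functions, so we may assume that
$E(f_i\mid\goth I)=0$. By \thetag{1-1}, the maps
$U_g\psi:=w_g\cdot\psi\circ Q_g$ are isometries of $L^1(m)$ with
$U_gU_s=U_{sg}$. A bounded function that annihilates all differences
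$\psi-U_s\psi$ is invariant, and hence annihilates $f_i$. By the Hahn-Banach
theorem, $f_i$ lies in the closed linear span of these differences. Moreover,
$$
\bigg\|\sum_{g\in\Phi}U_g(\psi-U_s\psi)\bigg\|_1
\le\#(\Phi\triangle s\Phi)\,\|\psi\|_1.
$$
It follows that $\|\sum_{g\in\Phi}U_gf_i\|_1=o(\#\Phi)$ as $\Phi$ runs through
a left F{\o}lner sequence.

Write $G=\{g_1,g_2,\dots\}$ and $F_0:=\emptyset$. Given $F_{n-1}$, put
$K:=F_{n-1}\cup\{g_n\}$ and choose a finite set $\Phi$ with
$$
\sum_{k\in K}\#(k\Phi\triangle\Phi)<\frac{\#\Phi}{2n}
\quad\text{and}\quad
\sum_{i\le n}\bigg\|\sum_{g\in\Phi}U_gf_i\bigg\|_1<\frac{\#\Phi}{2^n}.
$$
Then $Kh\subset\Phi$ for more than half of the elements $h\in\Phi$. By the
equality in \thetag{1-2}, for one of them the set $F_n:=\Phi h^{-1}\supset K$
satisfies $\sum_{i\le n}\|M_{F_n}f_i\|_1<2^{1-n}$. These bounds are summable, so
$M_{F_n}f_i\to0$ almost everywhere. The sets $F_n$ increase to $G$. Finally,
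$\#(g_jF_n\triangle F_n)<\#F_n/(2n)$ for $j\le n$, so they form a F{\o}lner
sequence.
\qed
\enddemo

\Refs
\widestnumber\key{BjKoVa}

\ref\key BeVa
\by T. Berendschot and S. Vaes
\paper Nonsingular Bernoulli actions of arbitrary Krieger type
\jour Anal. PDE \vol 15 \yr 2022 \pages 1313--1373
\endref

\ref\key BjKoVa
\by M. Bj\"orklund, Z. Kosloff and S. Vaes
\paper Ergodicity and type of nonsingular Bernoulli actions
\jour Invent. Math. \vol 224 \yr 2021 \pages 573--625
\endref

\ref\key Da
\by A. I. Danilenko
\paper Weak mixing for nonsingular Bernoulli actions of countable amenable groups
\jour Proc. Amer. Math. Soc. \vol 147 \yr 2019 \pages 4439--4450
\finalinfo arXiv:1807.05905
\endref

\ref\key FeMo
\by J. Feldman and C. C. Moore
\paper Ergodic equivalence relations, cohomology, and von Neumann algebras. I
\jour Trans. Amer. Math. Soc. \vol 234 \yr 1977 \pages 289--324
\endref

\ref\key Ho
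\by M. Hochman
\paper On the ratio ergodic theorem for group actions
\jour J. London Math. Soc. (2) \vol 88 \yr 2013 \pages 465--482
\endref

\ref\key Ko
\by Z. Kosloff
\paper Proving ergodicity via divergence of time averages
\jour Studia Math. \vol 248 \yr 2019 \pages 191--215
\endref

\endRefs
\enddocument
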